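\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}{\tilde\nu}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\reg}{\mathbf 1_{\mathrm{reg}}}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Random Field Induced Order for $O(n)$ Spins\\ at Logarithmic Inverse Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical $O(n)$ ferromagnet on $\Z^d$ in a weak Gaussian random field of strength $\eps$ confined to a hyperplane. For every $n\ge2$ and $d\ge2$ we prove that the spins align with the normal to the hyperplane once the inverse temperature exceeds $C\log(1/\eps)$ if $d\ge3$, or $C\log^2(1/\eps)$ if $d=2$. Any boundary field with a positive normal component selects the phase. Earlier results were limited to $d=2,3$ and to inverse temperatures of about $\eps^{-2}$. For $d=2$ and $n\ge3$ we also show that the threshold must diverge as $\eps\to0$.
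\end{abstract}

\head{Introduction.}
A quenched random field usually works against ordering, and in low dimension an arbitrarily weak one can destroy it \cite{IM,AW}. A field acting on only some components of a continuous spin can have the opposite effect. Spins perpendicular to the field respond to it most easily, so the perpendicular directions gain energy. This is known as random field induced order.

We consider the RFO$(n;n-1)$ model of Crawford \cite{C1}. On $\Lambda_N=\{-N/2,\dots,N/2-1\}^d$ place spins $\sigma_x=(u_x,v_x)\in\mathbb S^{n-1}$, where $u_x\in\R^{n-1}$ and $v_x=\sigma_x\cdot e_n$. The Hamiltonian is given by
\begin{equation}\label{Ham}
-\mathcal H_N(\sigma)=\sum_{\langle xy\rangle}\sigma_x\cdot\sigma_y+\eps\sum_x\alpha_x\cdot u_x+\sum_{x\in\partial\Lambda_N}h\cdot\sigma_x .
\end{equation}
The $\alpha_x$ are independent standard Gaussian vectors in $\R^{n-1}$, and $h\in\R^n$ breaks the remaining reflection symmetry. This differs from the normalization of \cite{C1} by a factor $2$ in the coupling. We write $\mu$ or $\langle\cdot\rangle_N$ for the Gibbs measure at inverse temperature $\beta$, and $\E$ for the average over $\alpha$.

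Perpendicular ordering was predicted by Aharony \cite{Aha}. For planar spins in two dimensions the predictions of \cite{DF} and \cite{MP} disagreed, the latter suggesting order up to a temperature independent of $\eps$. The main theorem of \cite{C1} asserts order for $d\in\{2,3\}$, small $\eps$ and $\beta>\beta_0(\eps)$, provided the boundary field is not too close to the hyperplane. Detailed proofs were given for $n=2$, in \cite{C2} for $d=3$ and by Crawford and Ruszel \cite{CR} for $d=2$. In these works $\beta_0(\eps)$ is $\eps^{-2}$ up to logarithms. Three questions left open in \cite{C1} are the case $d\ge4$, the removal of the condition on the boundary field, and the true dependence of the transition temperature on $\eps$. Two related models show what makes the last question hard for $n\ge3$.

\head{The Pure $O(n)$ Model.}
When $\eps=0$ and $d\ge3$, order at low temperature follows from Gaussian domination \cite{FSS}. That argument needs reflection positivity, which the random field destroys. When $d=2$ and $n\ge3$, correlations decay exponentially at every temperature, as was recently proved in \cite{OAI,DHY}. There the random field has to create order out of a massive phase.

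\head{The Anisotropic $O(n)$ Model.}
At large scales the random field acts like a potential $\frac12m^2|u_x|^2$, with $m^2$ of order $\eps^2$ (times $\log(1/\eps)$ if $d=2$). Arguments based on ground states detect such a term only when $\beta$ is a power of $1/m$. The same limitation appears in the work of Garban and de Montgolfier \cite{GM} on a weak easy-plane anisotropy, where the proved threshold is polynomial and the predicted one is logarithmic. At logarithmic $\beta$ the thermal energy per site is far larger than the effect to be detected.

\head{Main Results.}
Set
\[
G=\begin{cases}\log(1/\eps)&\text{if }d=2,\\ 1&\text{if }d\ge3,\end{cases}
\qquad\qquad M_Q=\frac1{|Q|}\sum_{x\in Q}\sigma_x .
\]

\begin{thm}\label{T1}
Let $n\ge2$, $d\ge2$ and $\xi>0$. There are $C_0<\infty$ and $\eps_0>0$ such that, whenever
\[
0<\eps<\eps_0,\qquad \beta\ge C_0\,G\log(1/\eps),\qquad h\cdot e_n>0,
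\]
every cube $Q\subset\Z^d$ of side at least $C_0/(\eps\sqrt G)$ satisfies
\[
\liminf_{N\to\infty}\E\big[\langle M_Q\cdot e_n\rangle_N\big]\ge1-\xi .
\]
\end{thm}

This settles the first two questions and shows that $\eps^{-2}$ is not the scale of the transition. The averages in \cite{C1} are over cubes of side $\eps^{-1}$. These are covered when $d=2$. For $d=3$ our cubes are larger by a constant factor, though smaller than the cubes of side $\eps^{-1}\log^4(1/\eps)$ used in \cite{C2}.

In two dimensions the bound on $\beta$ cannot be replaced by a constant.

\begin{thm}\label{T2}
Let $d=2$, $n\ge3$ and $\beta>0$. There are $\eps_1,c_1>0$ such that for $\eps<\eps_1$, $h\cdot e_n\ge0$ and all $N$ and $x\in\Lambda_N$,
\[
0\le\E\big[\langle\sigma_x\cdot e_n\rangle_N\big]\le c_1^{-1}e^{-c_1\operatorname{dist}(x,\partial\Lambda_N)} .
\]
\end{thm}

Theorem \ref{T2} uses the exponential decay proved in \cite{DHY}. Theorem \ref{T1} uses only classical results.

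\head{Extensions.}
The boundary field may depend on the site. The proof of Theorem \ref{T1} applies unchanged if the $h_x$ are bounded and $h_x\cdot e_n$ is bounded below by a positive constant. This includes fixed boundary spins taken from any compact subset of the open upper hemisphere.

\head{Proofs.}
We first show that a box can be screened from the disorder outside it at the cost of one spin wave, after which Gaussian bounds hold inside. We use these bounds to replace the random field in the box by a potential $\frac12m^2|u|^2$. In the resulting model $u$ is small along most lines, and a Peierls argument finishes the proof.

Several ingredients come from earlier work. Conditioning an $O(n)$ model down to plane rotors is used in \cite{PS,GM}. The FKG property for the modulus of a spin component is due to Chayes \cite{Ch} and Campbell and Chayes \cite{CC}. Monotonicity and slow rotations are combined to control crossings of annuli in \cite{OAI,DHY}. The rotor weight is treated as a mixture of Villain weights in \cite{AHPS}. The rotation in Lemma \ref{key} is a version of the change of variables in \cite{C1,C2}.

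We use three standard facts.
\begin{itemize}
\item[(I)] \emph{Griffiths--Ginibre inequalities} \cite{Gin}. Consider angles in the circle or in $\{0,\pi\}$, with weight $\exp\sum_kJ_k\cos(k\cdot\theta)$, where the $k$ are integer vectors and $J_k\ge0$. The observables $\cos(k\cdot\theta)$ have nonnegative means and covariances, so the means increase with the $J_k$. For Ising spins with couplings of either sign, the means are bounded in modulus by those for the couplings $|J_k|$.
\item[(II)] \emph{FKG inequality} \cite{KR}. Under a log-supermodular density with respect to a product measure, increasing functions are positively correlated. By (I), the partition function of an Ising or rotor ferromagnet with couplings $\beta\zeta_x\zeta_y$ is log-supermodular in $\zeta\ge0$. This persists if every coordinate is reparametrized by a decreasing function.
\item[(III)] \emph{Random cluster representation} \cite{Gr}. The random cluster measure of an Ising ferromagnet is positively associated, and it increases with the couplings $J_e$ and with wiring. It dominates independent percolation with parameters $\tanh J_e$. The magnetization in nonnegative fields is the probability of connection to the ghost vertex.
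\end{itemize}

Constants $c,C$ depend only on $n$ and $d$, and subscripts indicate further dependence. The parameters $K,A,\delta,\dots$ below are fixed first, and $C_0$ and $\eps_0$ are chosen last. The symbol $o(1)$ denotes a deterministic quantity tending to $0$ with $\eps$ at fixed parameters, uniformly in everything else. Until the proof of Theorem \ref{T2} we assume the hypotheses of Theorem \ref{T1}.

Let $K\ge1$, and let $L$ be the power of two with $K\le\eps\sqrt G\,L<2K$. A \emph{block} is a cube $z+[-L,L)^d$ with $z\in2L\Z^d$ and $z+[-5L,5L)^d\subset\Lambda_N$. Fix $s\ge1$ blocks whose centres are at mutual $\ell^\infty$ distance at least $10L$. For $1\le a\le4$ let $U(a)$ be the union of the cubes $z+[-aL,aL)^d$ around these centres. Our unit of energy is
\begin{equation}\label{unit}
E_1=sL^{d-2},\qquad\text{so that}\qquad \eps^2G\,|U(a)|\asymp K^2E_1 .
\end{equation}
We write $I(\sigma)=\sum_{\langle xy\rangle}\sigma_x\cdot\sigma_y$, $X_U=\eps\sum_{x\in U}\alpha_x\cdot u_x$ and $\sigma^+=(u,|v|)$.

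For a coordinate plane $\Pi=(i,j)$ with $i<j\le n$, write $(\sigma^i_x,\sigma^j_x)=r_x(\sin\theta_x,\cos\theta_x)$. For an oriented edge $e=xy$ let $\eta_e=\theta_y-\theta_x\in(-\pi,\pi]$ and $w_e(\eta)=\exp(\beta r_xr_y\cos\eta)$. The plane will be clear from the context.

Given $u$, the signs of $v$ form an Ising ferromagnet with couplings $\beta|v_x||v_y|$ and a nonnegative boundary field. By (III) and the bound on $\beta$, the following holds for each fixed $\delta>0$.
\begin{itemize}
\item[(S)] Given $u$, with probability at least $2^{-s}$, $v$ has the same sign at both ends of every edge $xy$ in $U(4)$ with $|v_x|,|v_y|\ge\delta$.
\end{itemize}

\step{Screening the Outside Field.}
Let $U=U(a)$ and $U^+=U(a+\gamma)$, where $\gamma\le1$ and $\gamma L\ge100n$. The \emph{reference measure} $\nu$ with mass $m\ge0$ is the Gibbs measure obtained by replacing the term $X_{U^+}$ in \eqref{Ham} by $-\frac12m^2\sum_{U^+}|u_x|^2$. The random field outside $U^+$ is kept. Note that (S) holds for $\nu$ too. The next lemma is valid for all $\beta$, $L$ and $\alpha$.

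\begin{lem}\label{screen}
There is a measure $\tn\le\nu$, not depending on $\alpha|_{U^+}$, with these properties.
\begin{itemize}
\item[(a)] If $F\ge0$ depends only on $u|_U$, then $\nu(F)\le e^{C\beta E_1/\gamma}\,\tn(F)$.
\item[(b)] Fix a plane. For edges $e$ in $U$ let $f_e\ge0$ be continuous functions on the circle, possibly depending on the radii in $U$, whose Fourier coefficients satisfy $|\hat f_e|\le\hat w_e$. Then $\tn\big(\prod_ef_e(\eta_e)/w_e(\eta_e)\big)\le1$.
\item[(c)] For $i<n$ and any unit vectors $t_x\in\operatorname{span}(e_i,e_n)$,
\[
\tn\Big(\exp\Big\{\tfrac12\beta m^2\sum_{x\in U}\big[(u_x^i)^2-(t_x\cdot\sigma_x)^2\big]\Big\}\Big)\le1 .
\]
\end{itemize}
\end{lem}

\begin{proof}
In each component of $U^+\setminus U$ place concentric cubic shells $S_1,\dots,S_{n-1}$, numbered from the inside. Take them of thickness at least $c\gamma L$, and at distance at least $3$ from one another, from $U$ and from the complement of $U^+$. Given $\sigma$, declare each edge $xy$ meeting a shell $S_i$ open, independently, with probability $1-\exp(-2\beta(u^i_xu^i_y)_+)$. Let $\ZZ_i$ be the event that none of the $s$ shells $S_i$ is crossed by an open path. Define $\tn=\nu(\,\cdot\,\cap\ZZ_1\cap\dots\cap\ZZ_{n-1})$.

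(a) Fix one shell $S_i$. Condition on the components of $u$ other than $u^i$, on $u^i$ off this shell, and on the bonds of all other shells. It suffices to show that the shell is uncrossed with conditional probability at least $\exp(-C\beta L^{d-2}/\gamma)$, since this can be applied to the shells in turn.

The radii of the plane $(i,n)$ are now fixed. Let $\nu^+$ be the massless rotor model on the shell, with couplings $\beta r_xr_y$ and boundary spins $(u^i,v)=(r,0)$ on both sides. Put $\zeta=|u^i|$ on the shell. Given $\zeta$, the bonds under $\nu$ form a wired random cluster model conditioned on a decreasing event, namely that boundary spins of opposite signs are not joined. Under $\nu^+$ this conditioning is absent and the boundary couplings are larger. So (III) gives
\[
\nu(\text{uncrossed}\mid\zeta)\ge\nu^+(\text{uncrossed}\mid\zeta),
\]
and the right side decreases in $\zeta$.

In both models the density of $\zeta$ is a product of two Ising partition functions, one for the signs of $u^i$ and one for those of $v$. Under $\nu$ there is also the mass factor. By (II), the density under $\nu^+$ is log-supermodular. The ratio of the density under $\nu$ to that under $\nu^+$ decreases in $\zeta$. Indeed, by (I), the logarithmic derivative in $\zeta_x$ of the first partition function is smaller under $\nu$. That of the second in $|v_x|=(r_x^2-\zeta_x^2)^{1/2}$ is larger under $\nu$, because $\nu$ has additional ferromagnetic couplings. The mass factor also decreases. Therefore $\nu(\text{uncrossed})\ge\nu^+(\text{uncrossed})$.

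The last probability equals $Z_{+-}/Z_{++}$, where $Z_{++}$ is the partition function of $\nu^+$ and $Z_{+-}$ has the inner boundary spins reversed. This reversal is a rotation by $\pi$. Shift the angles by a function $\psi$ that goes from $0$ to $\pi$ across the shell, with $|\nabla\psi|\le C/(\gamma L)$. Since $\nu^+(\sin\eta_e)=0$ by symmetry, Jensen's inequality gives
\[
Z_{+-}/Z_{++}\ge\exp\big(-\tfrac12\beta\|\nabla\psi\|^2\big)\ge\exp(-C\beta L^{d-2}/\gamma).
\]

(b), (c) Let the plane be $(i,j)$. We bound $\tn$ by keeping only $\ZZ_i$ and, if $j<n$, $\ZZ_j$. Let $O_i$ consist of the vertices on the outer side of all the shells $S_i$, together with those joined to them by open bonds of these shells. Define $O_j\subset O_i$ likewise, with $O_n=\emptyset$. Condition on these two sets, on all components other than $i$ and $j$, on $\sigma^i|_{O_i}$ and on $\sigma^j|_{O_j}$.

What remains are the angles $\theta_x$ off $O_i$ and the signs of $\sigma^j$ on $O_i\setminus O_j$. We regard these signs as angles in $\{0,\pi\}$. Edges leaving $O_i$ are closed, so the $i$th component contributes $\exp(-\beta|\sigma^i_x||\sigma^i_y|)$ on them. The corresponding factors on edges leaving $O_j$ are constant, as is the random field term. Up to a constant, the conditional weight is thus a product of factors
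\[
e^{J\cos(\theta_x-\theta_y)},\qquad e^{J\cos\theta_x},\qquad e^{J\cos2\theta_x},\qquad e^{-J|\sin\theta_x|},\qquad\text{with }J\ge0 .
\]
The second and third kinds come from the boundary field and the mass when $j=n$. Since
\[
-|\sin\theta|=-\frac2\pi+\frac4\pi\sum_{k\ge1}\frac{\cos2k\theta}{4k^2-1},
\]
all these factors have nonnegative Fourier coefficients, and so do the a priori measures. The conditional partition function is therefore a sum of products of nonnegative coefficients. It cannot increase when factors are replaced by functions whose coefficients are no larger in modulus. Replacing $w_e$ by $f_e$ gives (b). Replacing the mass factors in $U$ by translates gives (c).
\end{proof}

\step{Gaussian Bounds.}
The next estimate takes the place of Gaussian domination.

\begin{lem}\label{gauss}
Fix a plane and parameters $\lambda\in(0,\frac12]$ and $\varrho_0>0$. On a set of edges in $U$ take real numbers $\phi_e$, $a_e$, $\varrho_e$ with $|a_e|\le\lambda$ and $\varrho_e\ge\varrho_0$. Let $\mathcal T$ be the event that $r_x,r_y\ge\varrho_e$ and $|\eta_e|\le\lambda$ for each of these edges $e=xy$. Then
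\[
\tn\Big(\mathbf 1_{\mathcal T}\prod_ee^{\phi_e\eta_e}\frac{w_e(\eta_e+a_e)}{w_e(\eta_e)}\Big)
\le2^s\exp\sum_e\Big[\frac{\phi_e^2}{2\beta(1-\lambda)^2\varrho_e^2}-\phi_ea_e\Big].
\]
\end{lem}

\begin{proof}
Up to a factor depending on the radii, $w_e(\eta)$ is the transition density of planar Brownian motion $B$ from $r_x$ to $r_ye^{\mathrm i\eta}$ in time $1/\beta$. Given the process $|B|$, the total angle swept out is a centred Gaussian of variance $t=\int|B|^{-2}$, by the skew product representation \cite[Ch.~V]{RY}. Writing $p_t$ for this Gaussian density, we get
\[
w_e(\eta)=\int\sum_{k\in\Z}p_t(\eta+2\pi k)\,\varpi_e(dt)
\]
for a positive measure $\varpi_e$ depending on the radii. After division by $w_e(\eta)$, the integrand is the joint law of $t$ and the total angle for the Brownian bridge.

Put $t_e=1/(\beta(1-\lambda)^2\varrho_e^2)$ and
\[
f_e(\eta)=\int_{t\le t_e}\sum_kp_t(\eta+a_e+2\pi k)\,e^{\phi_e(\eta+2\pi k)}\,\varpi_e(dt).
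\]
Computing the Gaussian integral shows that $|\hat f_e|\le\exp(\frac12t_e\phi_e^2-\phi_ea_e)\,\hat w_e$.

On $\mathcal T$, rotate the points $r_x$ and $r_ye^{\mathrm i(\eta_e+a_e)}$ so that both have real part at least $(1-\lambda/2)\varrho_e$. By the reflection principle, the real part of the bridge between them stays above $(1-\lambda)\varrho_e$ except with probability at most $e^{-\beta\lambda^2\varrho_0^2/2}$. When it does, $k=0$ and $t\le t_e$. Hence on $\mathcal T$
\[
f_e(\eta_e)\ge(1-e^{-\beta\lambda^2\varrho_0^2/2})\,e^{\phi_e\eta_e}w_e(\eta_e+a_e).
\]
There are at most $CsL^d$ edges, so the product of the prefactors is at least $2^{-s}$. Now apply Lemma \ref{screen}(b).
\end{proof}

Every $\omega\in\mathbb S^{n-1}$ has a coordinate with $|\omega^j|\ge n^{-1/2}$. Fix $\delta_0=\delta_0(n)\le\frac15$ so small that the following holds on the cap $\{|\sigma-\omega|\le5\delta_0\}$. The $n-1$ planes containing $e_j$ have radii at least $1/(2\sqrt n)$, their angles vary by at most $\frac12$, and these angles form a bi-Lipschitz chart with constant $C$. We call it the \emph{angle chart}.

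A set is \emph{$\delta$-rough} if it contains $x,y$ with $|\sigma_x-\sigma_y|>\delta$. A \emph{tube} is a product of dyadic intervals, one of length $\ell$ and $d-1$ of length $\ell'$, where $\ell'\le\ell\le\min(L,G\ell'^{\,d-1})$. In particular, dyadic cubes of side at most $L$ are tubes. An \emph{$\ell$-segment} is a line of $\ell$ sites crossing a dyadic cube of side $\ell$ in a coordinate direction. We write $\bar\sigma^\ell$ for the function obtained by averaging $\sigma$ over each dyadic cube of side $\ell$, and similarly for $u$ and $\alpha$.

\begin{lem}\label{rough}
Fix $\delta\le\delta_0$ and let $E\ge E_1$. Off an event of $\tn$-measure $e^{-\beta E}$, every family of disjoint $\delta$-rough tubes in $U$ has fewer than $q=C_\delta GE$ members.

Suppose moreover that $\ell=\kappa L$, with $\kappa\le1$ a fixed power of two, and that $U$ is a union of dyadic cubes of side $\ell$. Off the same event, the fraction of $\ell$-segments in $U$ that are $\delta$-rough is at most $C_\delta\kappa^2E/E_1$, and
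\begin{equation}\label{coh}
\frac1{|U|}\sum_U|\sigma_x-\bar\sigma_x^\ell|^2\le C\delta^2+C_\delta\kappa^2E/E_1 .
\end{equation}
\end{lem}

\begin{proof}
Bisect a rough tube across a longest side, keep a rough half, and repeat as long as possible. We reach a rough box whose two halves are not rough. The effective resistance between any two vertices of this box is at most $C(G+\ell/\ell'^{\,d-1})\le CG$. There are two cases.

In the first case the box contains an edge with $|\sigma_x-\sigma_y|>\delta$. By compactness, some plane then has $r_xr_y(1-\cos\eta_e)\ge c_\delta$. Apply Lemma \ref{screen}(b) with the constant function $f_e=\hat w_e(0)\ge c\beta^{-1/2}e^{\beta r_xr_y}$. For $k$ given edges and a given plane, this case has measure at most $(C\sqrt\beta\,e^{-c_\delta\beta})^k$.

In the second case the spins in the box are within $3\delta$ of one another. Then some plane of an angle chart has $\theta_y-\theta_x\ge c\delta$ for two vertices $x,y$ of the box. This difference equals $\sum_e\chi_e\eta_e$, where $\chi$ is the unit current flow from $x$ to $y$ in the box, and $\|\chi\|^2\le CG$. Take $k$ given disjoint boxes with given pairs $x,y$ and a common plane. Apply Lemma \ref{gauss} with $a=0$ and with $\phi$ a small multiple of $\beta\delta/G$ times the sum of the flows. This bounds the measure by $2^se^{-c\beta\delta^2k/G}$.

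Among $q$ disjoint rough tubes, $k=\lceil q/n^2\rceil\ge s$ share the case and the plane. Their data are chosen from at most $sL^C$ items, so in at most $L^{Ck}$ ways. Since $\beta\ge C_0G\log(1/\eps)$, the total measure is at most $e^{-c_\delta\beta k/G}\le e^{-\beta E}$.

For the second part, let $\ell'$ be the least power of two with $\ell\le G\ell'^{\,d-1}$, and tile $U$ by tubes in a given direction. The rough ones have total volume at most $q\ell\ell'^{\,d-1}\le C_\delta E\ell^2$. This bounds the fraction of rough segments. Finally, the variance of a function on a cube is at most the sum, over the directions, of its mean variance along lines. This gives \eqref{coh}.
\end{proof}

\step{Calculations for Small Cubes.}
For a dyadic cube $Q$ let $\bar\alpha_Q$ be the mean of $\alpha$ on $Q$, and put
\[
g^N_Q=\eps(-\Delta^N_Q)^{-1}(\alpha-\bar\alpha_Q),\qquad g_Q=\eps(-\Delta^D_Q)^{-1}\alpha .
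\]
Here $\Delta_Q^N$ is the Neumann Laplacian, and $\Delta_Q^D$ has zero boundary values on the outermost layer of $Q$. We regard these fields as $\R^n$-valued, with last coordinate $0$. Summation by parts gives
\begin{equation}\label{parts}
\eps\sum_{x\in Q}(\alpha_x-\bar\alpha_Q)\cdot F_x=\sum_{e\subset Q}\nabla_eg^N_Q\cdot\nabla_eF .
\end{equation}
In Lemma \ref{key} we shall choose a power of two $\rho_*$ with $\rho_*^d\asymp L^2/G$, the constants depending on the parameters. For a cube $Q$ of side $\rho_*$ define
\[
m_*^2=\eps^2|Q|^{-1}\operatorname{tr}(-\Delta_Q^D)^{-1}.
\]
For small $\eps$ we have $c\eps^2G\le m_*^2\le C\eps^2G$, with $c$ and $C$ independent of the parameters.

Call the block centred at $z$ \emph{regular} if the dyadic cubes of side at most $L$ in $z+[-4L,4L)^d$ satisfy the following, where $A$ is a parameter and $C_1=C_1(n,d)$.
\begin{itemize}
\item[(R1)] For each side $\rho$, the average of $|\bar\alpha_Q|^4$ over the cubes of side $\rho$ is at most $A\rho^{-2d}$.
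\item[(R2)] $\sum_Q|Q|\,\big(\|\nabla g_Q^N\|^2/(\eps^2G|Q|)-C_1\big)_+^2\le AL^d$, the sum being over cubes of all sides.
\item[(R3)] On the cubes of side $\rho_*$ we have $\max|g_Q|=o(1)$, and the averages over these cubes of
\[
\frac{\|\nabla(g_Q^N-g_Q)\|^2}{m_*^2|Q|}\qquad\text{and}\qquad\Big|\frac1{m_*^2|Q|}\sum_{e\subset Q}\nabla_eg_Q\otimes\nabla_eg_Q-P\Big|
\]
are $o(1)$. Here $P$ is the projection onto $\R^{n-1}$.
\end{itemize}
If these $o(1)$ terms tend to zero slowly enough, a block is regular with probability at least $1-C/A-o(1)$. For (R1) this is Chebyshev's inequality, summed over $\rho$.

For the other two conditions we use the explicit nonzero eigenvalues $\lambda_k$ of the two Laplacians on a cube of side $\rho\le L$. They satisfy
\begin{equation}\label{eig}
|Q|^{-1}\sum\lambda_k^{-1}\le CG,\qquad |Q|^{-1}\sum\lambda_k^{-2}\le C\rho^2 .
\end{equation}
The normalized quadratic forms $\|\nabla g_Q^N\|^2/(\eps^2G|Q|)$ and $\sum_e\nabla_e g_Q\otimes\nabla_e g_Q/(\eps^2G|Q|)$ therefore have bounded means and variances at most $C\rho^{2-d}/G^2$. These variances have a bounded sum over $\rho$ and are $o(1)$ at $\rho_*$. Next,
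\[
\E\|\nabla(g^N_Q-g_Q)\|^2=(n-1)\eps^2\big[\operatorname{tr}(-\Delta_Q^N)^{-1}-\operatorname{tr}(-\Delta_Q^D)^{-1}+O(\rho^2)\big].
\]
This is $o(m_*^2|Q|)$ at $\rho_*$, because both normalized traces are $(2\pi)^{-1}\log\rho+O(1)$ if $d=2$, and have a common limit if $d\ge3$. Markov's inequality now gives (R2) and the two averages in (R3). Finally $g_Q(x)$ is Gaussian with variance at most $C\eps^2\rho_*^2=o(1/\log L)$, which bounds the maximum.

Let $\reg$ be the indicator that all $s$ blocks are regular. For a massless reference measure put $\tP(\cdot)=\E[\reg\,\tn(\cdot)]$.

Given $\delta\le\delta_0$, say that $\omega$ \emph{fits} $\sigma$ on $Q$ if $|\sigma_x-\omega|\le5\delta$ for all $x\in Q$. Fix a finite $4\delta$-net $\NN$ of the sphere, symmetric under $v\mapsto-v$, each point of which has $\omega^n=0$ or $|\omega^n|\ge6\delta$. Any cube that is not $\delta$-rough is fitted by a point of $\NN$.

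\begin{lem}\label{lip}
Fix a family $\WW$ of disjoint dyadic cubes in $U$, of sides at most $L$ and total volume at most $\vartheta|U|$, where $\vartheta\le1$. For $Q\in\WW$ fix a direction $\omega_Q$ and a $1$-Lipschitz map $F_Q$ from the cap of radius $5\delta$ about $\omega_Q$ to $\R^{n-1}$. For $E\ge E_1$, the event that each $\omega_Q$ fits $\sigma$ on $Q$ and
\[
\Big|\eps\sum_{Q\in\WW}\sum_{x\in Q}(\alpha_x-\bar\alpha_Q)\cdot F_Q(\sigma_x)\Big|>C_A\vartheta^{1/4}K\sqrt{EE_1}
\]
has $\tP$-measure at most $e^{-2\beta E}$.
\end{lem}

\begin{proof}
On each $Q$ write $F_Q(\sigma_x)=\tilde F_Q(\Theta_x)$, where $\Theta_x$ is the angle chart and $\tilde F_Q$ is $C$-Lipschitz on all of $\R^{n-1}$. Fix a plane and consider the cubes whose chart uses it. Let $\psi_k$ run over their normalized nonconstant Neumann eigenfunctions, and put
\[
y_k=\sqrt{\lambda_k}\,\langle\theta,\psi_k\rangle=\langle\eta,\nabla\psi_k\rangle/\sqrt{\lambda_k}.
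\]
The edge functions $\nabla\psi_k/\sqrt{\lambda_k}$ are orthonormal. So Lemma \ref{gauss} gives $\tn(e^{t\cdot y};\text{fit})\le2^se^{C|t|^2/\beta}$ for every vector $t$.

Let $\lambda_*=\beta E/(G\vartheta|U|)$ and $c_k=\min(1,\lambda_*/\lambda_k)$. Average the last bound over independent centred Gaussians $t_k$ with variances a small multiple of $\beta c_k$. With \eqref{eig} this yields
\[
\tn\Big(e^{c\beta\sum c_ky_k^2};\text{fit}\Big)\le2^se^{\sum c_k}\le e^{C\beta E}.
\]
Split $\Theta=\Theta'+\Theta''$ into the modes with $\lambda_k\le\lambda_*$, including the constants, and the rest. Off an event of measure $e^{-3\beta E}$ we then have, summing over all cubes,
\[
\|\nabla\Theta'\|^2\le CE,\qquad\|\Theta''\|^2\le CE/\lambda_*=CG\vartheta|U|/\beta .
\]
By (R2) and Cauchy--Schwarz, $\sum_\WW\|\nabla g^N_Q\|^2\le C_A\sqrt\vartheta K^2E_1$. Together with \eqref{parts}, this bounds the contribution of $\tilde F_Q(\Theta')$ as required.

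The remainder $\tilde F_Q(\Theta)-\tilde F_Q(\Theta')$ is a function of $\sigma$ of size at most $C|\Theta''|$. Drop the factor $\reg$, and recall that $\tn$ does not depend on $\alpha|_U$. Given $\sigma$, the contribution of the remainder is a centred Gaussian of variance at most $C\eps^2\|\Theta''\|^2\le C\vartheta K^2E_1/\beta$. It exceeds $C\sqrt\vartheta K\sqrt{EE_1}$ with probability at most $e^{-3\beta E}$.
\end{proof}

We apply this to a \emph{stopping family}. Start with a tiling of $U$ by dyadic cubes of equal side, whose number is at most a fixed multiple of $GE$. Split every $\delta$-rough cube into its $2^d$ children, and continue until no cube is rough. Fit each final cube by a point of $\NN$.

Off the exceptional event of Lemma \ref{rough}, the minimal rough cubes number fewer than $q$, since they are disjoint. They determine the family. There are also fewer than $q$ rough cubes of each side, so at most $2^dq$ cubes of each side are created. The number of possible families with their directions is thus at most
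\begin{equation}\label{count}
\exp\big(O(GE\log L)\big)\le e^{\beta E}.
\end{equation}
Hence Lemma \ref{lip} applies to the stopping family, off an event of measure $2e^{-\beta E}$. To control the means $\bar\alpha_Q$, let $N_\rho=|U|/\rho^d$. By (R1) and H\"older's inequality, any $k$ cubes of side $\rho$ satisfy
\begin{equation}\label{means}
\eps\sum_Q|Q|\,|\bar\alpha_Q|\le C_A\,\eps|U|^{1/2}k^{3/4}N_\rho^{-1/4}.
\end{equation}

We can now transfer very small probabilities from a reference measure to $\mu$.

\begin{lem}\label{crude}
Let $\nu_0$ be the Gibbs measure with the random field removed from $U(3)$. There is $Y=Y(K,A)$ such that for every event $\EE$, possibly depending on $\alpha$,
\[
\E[\reg\,\mu(\EE)]\le o(1)^s+e^{2\beta YE_1}\,\E[\reg\,\nu_0(\EE)].
\]
\end{lem}

\begin{proof}
Let $U_j=U(4-2^{-j})$, $X_j=X_{U_j}$ and $y_j=4^jYE_1$. Let $\nu_j$ be the Gibbs measure with the field removed from $U_j$, so that $\mu=e^{\beta X_j}\nu_j/\nu_j(e^{\beta X_j})$. Given the field outside $U_j$, the variable $\nu_j(X_j)$ is a centred Gaussian of variance at most $CK^2E_1/G$. For $Y\ge CK$, Jensen's inequality shows that $\nu_j(e^{\beta X_j})\ge e^{-\beta y_j}$ except with probability $\exp(-16^jGE_1)$. Hence
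\begin{equation}\label{tilt}
\E[\reg\,\mu(\EE,\,X_j\le y_j)]\le e^{-16^jGE_1}+e^{2\beta y_j}\,\E[\reg\,\nu_j(\EE)].
\end{equation}
Since $GE_1/s\to\infty$, it remains to show that $\E[\reg\,\mu(X_0>y_0)]\le o(1)^s$.

The measure $\nu_{j+1}$ is a reference measure for $U=U_j$, with $\gamma=2^{-j-1}$. For $E\ge\gamma^{-2}E_1$, form the stopping family with $\delta=\delta_0$, starting from cubes of side $\gamma L$. There are at most $Cs\gamma^{-d}\le CE$ of these. Apply Lemma \ref{lip} with $F_Q(\sigma)=u$, and sum \eqref{means} over $\rho$ with $k\le\min(N_\rho,CGE)$. This gives
\[
\tP\big(X_j>C_AK\sqrt{EE_1}\big)\le2e^{-\beta E}.
\]
Take $E=16^jY^2E_1/(C_AK)^2$, and use Lemma \ref{screen}(a) and \eqref{tilt}. For large $Y$ we obtain
\[
\E[\reg\,\mu(X_j>y_j,\ X_{j+1}\le y_{j+1})]\le e^{-16^{j+1}GE_1}+e^{-\beta y_j}.
\]
Let $j_*$ be the least integer with $4^{j_*}\ge\eps L^2$. For $j\le j_*$ we have $\gamma L\ge c\eps^{-1/2}$, so Lemma \ref{screen} does apply. By (R1), $X_{j_*}\le C_A\eps sL^d\le y_{j_*}$ for every configuration. Summing over $j<j_*$ finishes the proof.
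\end{proof}

\step{Trading the Field for a Mass.}
Now take $U=U(2)$ and $U^+=U(3)$, with reference measure $\nu_0$. Given a set $\FF$ of dyadic cubes of side $\rho_*$ in $U$, and directions $\omega_Q$, define rotations
\begin{equation}\label{rot}
R_x=\exp\big(g_Q(x)\,\omega_Q^{\mathsf T}-\omega_Q\,g_Q(x)^{\mathsf T}\big)\qquad(x\in Q\in\FF),
\end{equation}
and let $R_x$ be the identity elsewhere. Let $\GG$ be the event that, for some $\FF$ and some $\omega_Q\in\NN$ fitting $\sigma$ on each $Q\in\FF$,
\begin{equation}\label{trade}
I(\sigma)+X_U\le I(R^{-1}\sigma)+\tfrac12m_*^2\sum_{x\in U}\big(n-1-|u_x|^2\big)+E_1 .
\end{equation}

\begin{lem}\label{key}
Given $K$, $A$ and $D\ge1$, one can choose $\delta$ and $\rho_*$ so that $\tP(\GG^c)\le Ce^{-\beta DE_1}$.
\end{lem}

\begin{proof}
Let $E=DE_1$ and $q=C_\delta GE$. Let $\rho_*$ be the largest power of two with $N_{\rho_*}\ge q/\vartheta$. It does not depend on $s$. We shall choose $\delta$ small, and then $\vartheta$ small. Form the stopping family from the cubes of side $\rho_*$, and let $\FF$ consist of those that are not split. The others occupy a fraction at most $\vartheta$ of $U$.

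Call a term \emph{negligible} if its modulus can be made an arbitrarily small multiple of $E_1$, off an event of measure $Ce^{-\beta E}$. By \eqref{count}, we may treat the family and its directions as fixed whenever the exceptional event has measure $Ce^{-2\beta E}$.

\emph{Small cubes and mean values.} On each cube of the family write $\alpha=(\alpha-\bar\alpha_Q)+\bar\alpha_Q$. On the cubes outside $\FF$, the first part contributes at most $C_A\vartheta^{1/4}K\sqrt DE_1$ to $X_U$, by Lemma \ref{lip}. By \eqref{means}, the second part contributes at most $C_{A,\delta}\vartheta^{1/4}K\sqrt DE_1$. With an error of the same size, the contribution of the means on $\FF$ equals the corresponding sum over all cubes of side $\rho_*$. For $\ell=\kappa L\ge\rho_*$, that sum is
\[
\eps\sum_U\bar\alpha^{\rho_*}_x\cdot(u_x-\bar u^\ell_x)+\eps\sum_U\bar\alpha_x^\ell\cdot\bar u_x^\ell .
\]
By (R1), the first term is at most $C_{A,\delta}K\sqrt{D/\vartheta}\,E_1$ times the square root of the left side of \eqref{coh}. It is negligible by Lemma \ref{rough}, applied with a much smaller value of $\delta$ and then a small $\kappa$. The second term is at most $C_A\eps\ell^{-d/2}|U|=o(E_1)$. So, up to negligible terms,
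\[
X_U=\eps\sum_{Q\in\FF}\sum_{x\in Q}(\alpha_x-\bar\alpha_Q)\cdot u_x .
\]

\emph{Linearization.} For $\Pi=(i,j)$ let $T_\Pi=e_ie_j^{\mathsf T}-e_je_i^{\mathsf T}$. Fix $Q\in\FF$, write $\omega=\omega_Q$, and let $r_\Pi=|T_\Pi\omega|$ be the radius of $\omega$ in the plane $\Pi$. Call $\Pi$ \emph{large} for $Q$ if $r_\Pi\ge\sqrt\delta$. On the cap of radius $5\delta$ about $\omega$ define
\[
\Phi(\sigma)=\sum_{\Pi\text{ large}}r_\Pi^2\,\big(\theta^\Pi(\sigma)-\theta^\Pi(\omega)\big)\,T_\Pi\omega .
\]
The gradient of $\theta^\Pi$ is $T_\Pi\sigma/|T_\Pi\sigma|^2$, which equals $r_\Pi^{-2}(T_\Pi\omega+O(\delta))$ for large $\Pi$. Also $\sum_\Pi T_\Pi\omega\otimes T_\Pi\omega$ is the projection onto $\omega^\perp$, and the planes that are not large contribute $O(\delta)$ to it. Thus $\sigma-\Phi(\sigma)$ is $C\delta$-Lipschitz on the cap. By Lemma \ref{lip} and \eqref{parts}, up to negligible terms,
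\begin{equation}\label{lin}
X_U=\sum_{Q\in\FF}\ \sum_{\Pi\text{ large}}\ \sum_{e\subset Q}(\nabla_eg^N_Q\cdot T_\Pi\omega_Q)\,r_\Pi^2\,\eta_e^\Pi .
\end{equation}

\emph{Angles and currents.} For $e=xy\subset Q$ write $R_xR_y^{-1}=e^{-B_e}$, with $B_e=\sum_\Pi b_e^\Pi T_\Pi$ small. Since $g\omega^{\mathsf T}-\omega g^{\mathsf T}=\sum_\Pi(g\cdot T_\Pi\omega)T_\Pi$, condition (R3) gives
\[
b^\Pi_e=\nabla_eg_Q\cdot T_\Pi\omega_Q+o(|\nabla_eg_Q|),\qquad\|b\|^2\le CK^2E_1,\qquad\|b\|_\infty=o(1).
\]
It also shows that $b_e^\Pi-\nabla_eg^N_Q\cdot T_\Pi\omega_Q$ has squared norm $o(E_1)$. By Lemma \ref{gauss} with $a=0$, we may therefore replace the first factor in \eqref{lin} by $b_e^\Pi$, with error $o(E_1)$.

Next we replace $r_\Pi^2\eta_e$ by $r_xr_y\sin\eta_e$. Fix $\Pi$ and let
\[
V=\sum_eb_e\big(r_\Pi^2\eta_e-r_xr_y\sin\eta_e\big),
\]
summed over the cubes for which $\Pi$ is large. Put $t=\delta^{-1/4}\sqrt D/K$, and use Lemma \ref{gauss} with
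\[
a_e=\pm tb_e,\qquad\phi_e=\beta r_\Pi^2a_e,\qquad\varrho_e=(1-5\sqrt\delta)r_\Pi,\qquad\lambda=C\sqrt\delta .
\]
By Taylor's formula,
\begin{equation}\label{taylor}
\log\frac{w_e(\eta_e+a_e)}{w_e(\eta_e)}\ge-\beta r_xr_y\big(a_e\sin\eta_e+\tfrac12a_e^2\big).
\end{equation}
Three quadratic terms arise: two in Lemma \ref{gauss} and one in \eqref{taylor}. In units of $\beta r_\Pi^2a_e^2$ they are $\frac12+O(\sqrt\delta)$, $-1$ and $\frac12+O(\sqrt\delta)$, so they cancel to leading order. Hence
\[
\tn(e^{\pm\beta tV};\text{fit})\le2^s\exp\big(C\sqrt\delta\,\beta t^2\|b\|^2\big)\le e^{C\beta E}.
\]
It follows that $|V|\le CE/t=C\delta^{1/4}K\sqrt DE_1$ off an event of measure $e^{-2\beta E}$.

On the cubes for which $\Pi$ is not large we have $r_xr_y\le C\delta$. Lemma \ref{screen}(b) with $f_e=w_e(\cdot+a_e)$, together with \eqref{taylor}, gives the same bound for the sum of $b_er_xr_y\sin\eta_e$ over those cubes. Finally $r_xr_y\sin\eta_e=-\sigma_x\cdot T_\Pi\sigma_y$. We conclude that, up to negligible terms,
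\[
X_U=-\sum_{Q\in\FF}\sum_{e\subset Q}\sigma_x\cdot B_e\sigma_y .
\]

\emph{The change in energy.} The rotation $R$ is the identity on the outermost layer of each cube, so only edges inside the cubes of $\FF$ change their energy. Summing over these edges,
\[
I(R^{-1}\sigma)-I(\sigma)=-\sum_e\sigma_x\cdot B_e\sigma_y-\frac12\sum_e|B_e\omega_Q|^2+(O(\delta)+o(1))\|b\|^2 .
\]
Up to $o(|\nabla_eg_Q|)$, the vector $B_e\omega_Q$ is the projection of $\nabla_eg_Q$ onto $\omega_Q^\perp$. By (R3),
\[
\sum_e|B_e\omega_Q|^2=m_*^2\sum_{Q\in\FF}|Q|\big(n-1-|P\omega_Q|^2\big)+o(E_1).
\]
Since $|P\omega_Q|^2=|u_x|^2+O(\delta)$ on $Q$, and $n-1-|u_x|^2\ge0$ everywhere, \eqref{trade} follows.
\end{proof}

The event $\GG$ depends on the signs of $v$, so Lemma \ref{screen}(a) does not apply to it directly. Consider the contribution of one cube to $I(R^{-1}\sigma)-I(\sigma)$. If $\omega_Q^n=0$, it depends only on $u$. Otherwise $v$ has constant sign and modulus at least $\delta$ on $Q$, and the contribution is unchanged when $\sigma|_Q$ and $\omega_Q$ are both reflected. Hence $\sigma\in\GG$ implies $\sigma^+\in\GG$, and the converse holds on the event described in (S).

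The event $\{\sigma^+\notin\GG\}$ depends only on $\alpha$ and $u|_U$. Fix $D=2Y+C$ with $C$ large, and fix $\delta$ and $\rho_*$ accordingly. Lemmas \ref{screen}(a), \ref{crude} and \ref{key} give
\begin{equation}\label{Gtrue}
\E[\reg\,\mu(\sigma^+\notin\GG)]\le o(1)^s .
\end{equation}
Let $\nu'$ be the Gibbs measure in which the field on $U(2)$ is replaced by the mass $m_*$. The point of the next lemma is that the exponent does not depend on $K$.

\begin{lem}\label{compare}
Let $\EE$ be an event depending only on $u$. Let $\EE'$ contain all configurations within some fixed positive sup-distance of $\EE$. Then
\[
\E[\reg\,\mu(\EE)]\le o(1)^s+e^{6\beta E_1}\,\E[\nu'(\EE')].
\]
\end{lem}

\begin{proof}
Let $Z$ and $Z'$ be the partition functions of $\mu$ and $\nu'$, and put $W=\frac12(n-1)m_*^2|U(2)|$.

By (S), $\mu(\EE,\sigma^+\in\GG)\le2^s\mu(\EE\cap\GG)$. There are $\exp(O(GE_1))\le e^{\beta E_1}$ choices of $\FF$ and the directions. For each choice, $\sigma\mapsto R^{-1}\sigma$ preserves the a priori measure and, for regular disorder, moves each spin by $o(1)$. So \eqref{trade} gives
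\[
Z\,\mu(\EE,\sigma^+\in\GG)\le e^{\beta W+3\beta E_1}Z'\,\nu'(\EE').
\]
In view of \eqref{Gtrue}, it suffices to show that $Z\ge e^{\beta W-3\beta E_1}Z'$ except with probability $o(1)^s$. Condition on the field outside $U(2)$, which determines $\nu'$ and $Z'$. As a function of the remaining field, $\log Z$ is Lipschitz with constant $\beta\eps|U(2)|^{1/2}$. By Gaussian concentration it falls $\beta E_1$ below its mean with probability at most $e^{-cGE_1/K^2}$. We are left with proving
\begin{equation}\label{lower}
\E\log Z\ge\log Z'+\beta W-2\beta E_1 .
\end{equation}

Fix a small $\zeta>0$. Regard $\nu'$ as a reference measure for $U(2-\gamma)$, with $\gamma$ a small power of two. Apply Lemmas \ref{screen}(a) and \ref{rough} with $E=CE_1/\gamma$, a small $\delta'$ and then a small $\kappa$. With $\nu'$-probability at least $\frac12$, only a small fraction of the $\kappa L$-segments in $U(2)$ are $\delta'$-rough for $\sigma^+$. On the event in (S) for $\delta'$, the other segments are not $5\delta'$-rough for $\sigma$. As in \eqref{coh}, $\sigma$ is then close on average to its means over cubes of side $\kappa L$. Approximate these means from a finite net, and take the most likely outcome. We obtain unit vectors $\omega_x$, constant on these cubes, such that
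\[
\mathcal C=\Big\{\sum_{U(2)}|\sigma_x-\omega_x|\le\zeta|U(2)|\Big\}\qquad\text{satisfies}\qquad\nu'(\mathcal C)\ge e^{-\beta E_1}.
\]
Define $R$ by \eqref{rot} on all cubes of side $\rho_*$, with these directions. Changing variables and using Jensen's inequality,
\[
\log Z\ge\log Z'-\beta E_1+\beta\,\nu'\Big(I(R\sigma)-I(\sigma)+X_{U(2)}(R\sigma)+\tfrac12m_*^2\sum_{U(2)}|u_x|^2\ \Big|\ \mathcal C\Big).
\]

We average this over $\alpha$ at fixed $\sigma$. On a cube $Q$ let $\Gamma_x=\eps^2(-\Delta_Q^D)^{-1}(x,x)$ and $\Gamma_e=\E(\nabla_eg^1_Q)^2$. Expanding in sine eigenfunctions shows that $\Gamma_x,\Gamma_e\le Cm_*^2$ and $\sum_x\Gamma_x=\sum_e\Gamma_e=m_*^2|Q|$. Gaussian integration by parts gives
\[
\E[\eps\alpha_x\cdot R_x\sigma_x]=\Gamma_x\big(n-1-|P\omega|^2+O(|\sigma_x-\omega|)+o(1)\big).
\]
The rotations depend only on the projection of $g_Q$ onto $\omega^\perp$. In a suitable orthonormal basis of $\omega^\perp$, the components of this projection are independent centred Gaussian fields. So $\E[R_x^{\mathsf T}R_y]$ commutes with the reflection of each basis vector, and is therefore symmetric. The symmetric part of $R_x^{\mathsf T}R_y$ is $\mathrm{Id}-\frac12(\nabla_eR)^{\mathsf T}\nabla_eR$. Hence
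\[
\E[R_x\sigma_x\cdot R_y\sigma_y]-\sigma_x\cdot\sigma_y=-\tfrac12\Gamma_e\big(n-1-|P\omega|^2+O(|\sigma_x-\omega|+|\sigma_y-\omega|)+o(1)\big).
\]
On $\mathcal C$, these terms and the mass term add up to $W+(O(\zeta)+o(1))K^2E_1$. Taking $\zeta$ small proves \eqref{lower}.
\end{proof}

\step{The Peierls Argument.}
A \emph{line} of a block is a row of $2L$ sites crossing it in a coordinate direction. Call a site \emph{strong} if $|u_x|\le\frac12$, and call an edge or a line strong if all its sites are. A block is \emph{good} if the average of $|u|^2$ on it is at most $\xi$ and, in each direction, all but a fraction $\xi$ of its lines are strong. Otherwise it is \emph{bad}.

\begin{lem}\label{blocks}
Given $\xi,p\in(0,1)$, there are $K$, $C_0$ and $\eps_0$ such that any $k$ blocks are all bad with $\E\mu$-probability at most $p^k$.
\end{lem}

\begin{proof}
Consider first our $s$ separated blocks, and let $\EE$ be the event that all are bad. Let $\EE'$ be the event that either the average of $|u|^2$ on $U(1)$ is at least $\xi/4$, or a fraction at least $\xi/(2d)$ of all lines contain a site with $|u|\ge\frac25$. Lemma \ref{compare} applies to this pair.

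Regard $\nu'$ as a reference measure for $U(1)$, with $\gamma=1$. Take $E=(C+7)E_1$, with $C$ the constant of Lemma \ref{screen}(a). We claim that $\tn'(\EE')\le3e^{-\beta E}$ for large $K$.

Apply Lemma \ref{rough} with $\delta_0$. Off its exceptional event, the fraction of lines containing a $\delta_0$-rough $\kappa L$-segment is at most $C\kappa$. Choose $\kappa$ so that this is at most $\xi/(4d)$. A segment that is not rough and contains a site with $|u|\ge\frac25$ has $|u|\ge\frac15$ throughout. So in both cases of $\EE'$, the average of $|u|^2$ on $U(1)$ is at least $\zeta=\xi\kappa/(200d)$. In particular some $(u^i)^2$ has average at least $\zeta/n$. Note that $\zeta$ does not depend on $K$.

Apply Lemma \ref{rough} again, with smaller $\delta'$ and $\kappa'$, to make the left side of \eqref{coh} at most $\zeta/(20n)$. On each cube of side $\kappa'L$ choose a unit vector $t\in\operatorname{span}(e_i,e_n)$, from a fixed finite net, with $(t\cdot\bar\sigma)^2\le\zeta/(20n)$. The average of $(t_x\cdot\sigma_x)^2$ is then at most $\zeta/(5n)$. There are at most $C_\zeta^s$ choices of $i$ and $t$. By Lemma \ref{screen}(c) and \eqref{unit}, their total measure is at most
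\[
C_\zeta^s\exp(-c\zeta K^2\beta E_1)\le e^{-\beta E}
\]
once $K=K(\xi)$ is large. This proves the claim. Lemmas \ref{screen}(a) and \ref{compare} now give $\E[\reg\,\mu(\EE)]\le o(1)^s$.

Any $k$ blocks include $s\ge5^{-d}k$ separated ones, and these are regular independently of one another. If all are bad, then either half of them are irregular, or half of them are regular and bad. The probability is at most $2^s(C/A+o(1))^{s/2}+2^so(1)^{s/2}$. For large $A$ and small $\eps$ this is at most $p^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $\xi<1/(2d+2)$. Two uniformly chosen sites of a block are joined by a path along $d$ lines, each of which is uniformly distributed. So the strong sites of a good block have a connected component of density at least $1-d\xi$, which we call its \emph{core}. In each direction, a fraction at least $1-(d+1)\xi>\frac12$ of the lines lie in the core. The cores of adjacent good blocks are therefore joined by a strong edge.

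Given $u$, let $J_e$ denote the Ising couplings of the signs of $v$. These include the couplings $\beta(h\cdot e_n)|v_x|$ of the boundary sites to the ghost. Sample two independent percolations, each with parameters $\tanh(J_e/2)$. An edge is open in their union with probability at most $\tanh J_e$. By (III), the conditional mean of $v_x$ given $u$ is at least $|v_x|$ times the probability that the union joins $x$ to the ghost.

Call a block \emph{open} if it is good and all strong edges meeting it are open in the first percolation. Given $u$, the latter condition fails with probability at most $CL^de^{-c\beta}=o(1)$, independently for blocks sharing no face. By Lemma \ref{blocks}, any $k$ blocks are all closed with probability at most $(2p)^k$.

The blocks form a cubic array. Suppose two of them are not joined by a path of open blocks. Then there is a set of closed blocks, connected for $\ell^\infty$ adjacency, that contains one of them or separates them \cite{Tim}. If this set has $k$ elements, it lies within $Ck$ blocks of one of the two. There are at most $C^k$ such sets. So for small $p$, any two blocks are joined by open blocks with probability at least $1-\xi$.

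Fix a block $B$. By Markov's inequality, with probability at least $1-2\xi$ it is joined to at least half of the blocks on the surface of the array. For a surface block, call the set of sites of $\Lambda_N$ within $\ell^\infty$ distance $10L$ of its centre its \emph{neighbourhood}. This set meets $\partial\Lambda_N$.

The conditional density of $\sigma_x$ given the other spins is at most $\exp(2\beta(2d+\eps|\alpha_x|+|h|))$. Hence $\E\mu(|v_x|<t)\to0$ as $t\to0$, uniformly in $x$ and $N$. Choose $t>0$ so that, with probability at least $1-\xi$, three quarters of the surface blocks have $|v|\ge t$ throughout their neighbourhoods. With probability at least $1-3\xi$, then, a quarter of the surface blocks have this property and are joined to $B$.

Among these, a number tending to infinity with $N$ have disjoint neighbourhoods. Each such neighbourhood, with its ghost edges, is entirely open in the second percolation with a probability bounded below uniformly in $N$. So the probability that $B$ is good and its core is joined to the ghost has lower limit at least $1-3\xi$.

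Since $|v_x|\ge1-|u_x|^2$, we obtain
\[
\liminf_{N\to\infty}\E\langle M_B\cdot e_n\rangle_N\ge(1-3\xi)\big(1-(d+1)\xi\big).
\]
For large $C_0$, all but a fraction $\xi$ of the cube $Q$ is covered by blocks contained in it. At the remaining sites $\langle v_x\rangle_N\ge0$. Replacing $\xi$ by $\xi/C$ completes the proof.
\end{proof}

\step{No Order at Fixed Temperature in Two Dimensions.}
We use the following result of Ding, Huang and Yang \cite[Theorem 1.1 and the remark after it]{DHY}. Consider the $O(3)$ model on a square of side $L$, with a constant boundary condition and couplings $\beta\varrho_x\varrho_y$, where $0\le\varrho_x\le1$. Its magnetization at the centre is at most $c_\beta^{-1}e^{-c_\beta L}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Here $\beta$ is fixed, and $L$ is a large power of two unrelated to $\eps$. Take one block $B=U(1)$, so that $E_1=1$. Let $\nu$ be the massless reference measure with $U=U(2)$ and $U^+=U(3)$, conditioned on $u$ outside $U^+$. The proof of Lemma \ref{screen} is unaffected by this conditioning.

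For $x\in B$ let $D_x$ be the square of radius $L/2$ about $x$. Let $F_x(u)$ be the probability that $x$ is joined to the complement of $D_x$, in the wired random cluster measure on $D_x$ with couplings $\beta|v_y||v_z|$. It increases with $|v|$.

To bound $\tn(F_x)$, condition as in the proof of Lemma \ref{screen}(b) for the plane $(1,2)$, but leave $|v|$ on $D_x$ and all signs of $v$ free. The lengths $\varrho_y=|(u_y^1,u_y^2,v_y)|$ are then fixed. Let $\nu^+$ be the three-component model on $D_x$ with these lengths and boundary spins $(0,0,\varrho_y)$.

In both models, the density of $|v|$ on $D_x$ is a rotor partition function times an Ising partition function. By (II) it is log-supermodular under $\nu^+$. The rotor weights are of the form covered by (I), as the cosine series in the proof of Lemma \ref{screen} shows. Under $\nu^+$ the rotors have free boundary conditions, so their correlations are smaller. The Ising spins have the strongest plus boundary condition, so theirs are larger. The ratio of our density to that of $\nu^+$ therefore decreases in $|v|$. It follows that the conditional mean of $F_x$ is at most $\nu^+(F_x)$.

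By (II) again,
\[
\nu^+(v_x)=\nu^+(|v_x|F_x)\ge\nu^+(|v_x|)\,\nu^+(F_x)\ge c_\beta\varrho_x\,\nu^+(F_x).
\]
The quoted result bounds $\nu^+(v_x)/\varrho_x$. With Lemma \ref{screen}(a), the function $F_B=\sum_{x\in B}F_x$ thus satisfies $\nu(F_B)\le C_\beta L^2e^{-c_\beta L}$. Given $p>0$, choose $L$ so that this is at most $p/2$. Then choose $\eps_1$ so that $2\beta\eps\sum_{U^+}|\alpha_x|\le\log2$ with probability at least $1-p$. For such disorder, the conditional $\mu$-mean of $F_B$ given $u$ outside $U^+$ is at most $p$.

Now take $s$ separated blocks. Given $u$, consider the event that each contains a site $x$ joined to the complement of $D_x$, in the random cluster measure of the signs of $v$. By (III) it has probability at most $\prod_B\min(1,F_B)$. By successive conditioning and the independence of the disorder, its averaged probability is at most $(2p)^s$. A connection from a site to $\partial\Lambda_N$ produces a path of such blocks, of which a fixed proportion are separated. For small $p$, counting paths gives the theorem.
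\end{proof}

\head{Conclusion.}
A weak random field in a hyperplane orders the $O(n)$ model in every dimension $d\ge2$, at inverse temperatures that grow only like a power of $\log(1/\eps)$. For $d=2$ and $n\ge3$, the ordering threshold tends to infinity as $\eps\to0$ and is at most $C\log^2(1/\eps)$.

We have not determined the exact threshold. We expect it to stay bounded when $d\ge3$, and to be of order $\log(1/\eps)$ when $d=2$ and $n\ge3$. In both cases our bound is larger by one logarithm. That logarithm is used in Lemmas \ref{gauss} and \ref{rough} to keep the spins uniformly close to one direction on most cubes. Removing it would require control of a positive density of small defects.

\end{document}
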